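\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathscr B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A One-Dimensional Proof of the Harnack Inequality for
Ornstein-Uhlenbeck Semigroups with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Harnack inequality and the variance
estimate of Ouyang, R\"ockner and Wang for L\'evy driven
Ornstein-Uhlenbeck semigroups on a Hilbert space, with the original
hypotheses and constants. A rank-one operator is subtracted from the
Gaussian covariance, after which changing the starting point amounts
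to translating one real normal variable. Girsanov's theorem, the
Cameron-Martin theorem and control theory are not needed. As an
application, the accompanying theorem on the log-Harnack inequality
and the strong Feller property is also proved directly.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main
theorem of Ouyang, R\"ockner and Wang \cite{ORW}, a dimension-free
Harnack inequality in the sense of \cite{W97} for linear equations
with L\'evy noise. For noise with jumps, such an inequality was
obtained in \cite{RW03} from gradient estimates, with the power $2$
only. All powers were reached in \cite{ORW} by the coupling method of
\cite{ATW06}, and a simpler proof was later found by Ouyang and
R\"ockner \cite{OR}. We shall reduce the theorem to completing a
square in the normal density on the real line.

We begin with the setting of \cite{ORW}. Let $A$ generate a
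$C_0$-semigroup $(T_t)_{t\ge0}$ on a real separable Hilbert space
$\HH$. Fix $a\in\HH$, a L\'evy measure $M$ on $\HH$, and a bounded
symmetric operator $R\ge0$ for which all the operators
$$R_t:=\int_0^tT_sRT_s^*\,\dd s,\qquad t>0,$$
have finite trace. Let $Z$ be a cylindrical L\'evy process with
triplet $(a,R,M)$. This means that
$\E\e^{\ii\ip{Z_t}{u}}=\exp[-\frac t2\ip{Ru}{u}-t\psi(u)]$ for
$u\in\HH$, where
$$\psi(u):=-\ii\ip au+\int_\HH\big(1-\e^{\ii\ip zu}
+\ii\ip zu1_{\{\|z\|\le1\}}\big)M(\dd z).$$
The mild solution of $\dd X_t=AX_t\,\dd t+\dd Z_t$ starting at $x$,
and its transition semigroup, are
$$X_t^x=T_tx+\int_0^tT_{t-s}\,\dd Z_s,\qquad
P_tf(x)=\E f(X_t^x),\quad f\in\BB_b(\HH).$$
Here $\BB_b(\HH)$ consists of the bounded Borel functions, and
$\BB_b^+(\HH)$ of the nonnegative ones among them. All we need to
know about the solution is its characteristic function
\begin{equation}\label{CF}
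\E\e^{\ii\ip{X_t^x}{u}}=\exp\bigg[\ii\ip{T_tx}{u}
-\frac12\ip{R_tu}{u}-\int_0^t\psi(T_s^*u)\,\dd s\bigg],
\quad u\in\HH.
\end{equation}
This standard formula (cf.\ \cite{DZ92,FR00}) comes with the
construction of the stochastic integral, since the Riemann sums of
$\int_0^t\ip{T_{t-s}^*u}{\dd Z_s}$ have independent terms.

For $S=R$ or $S=R_t$, and $w\in S^{1/2}\HH$, let $S^{-1/2}w$ be the
solution $z$ of $S^{1/2}z=w$ orthogonal to the kernel of $S^{1/2}$.
It is the solution of least norm. Put $\Gamma_t:=R_t^{-1/2}T_t$, with
$\|\Gamma_tx\|:=\infty$ when $T_tx\notin R_t^{1/2}\HH$. An upper bound
containing an infinite factor is read as $+\infty$. The result to be
proved is Theorem 1.2 in the arXiv version of \cite{ORW}.

\begin{thm}\label{T1}{\bf (\cite{ORW})}
Let $t>0$, $\alpha>1$ and $x,y\in\HH$. Every $f\in\BB_b^+(\HH)$
satisfies
\begin{equation}\label{H}
(P_tf(x))^\alpha\le
\exp\bigg[\frac{\alpha\|\Gamma_t(x-y)\|^2}{2(\alpha-1)}\bigg]
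P_tf^\alpha(y),
\end{equation}
and every $f\in\BB_b(\HH)$ satisfies
\begin{equation}\label{V}
|P_tf(x)-P_tf(y)|^2\le\big(\e^{\|\Gamma_t(x-y)\|^2}-1\big)
\min_{z\in\{x,y\}}\big\{P_tf^2(z)-(P_tf(z))^2\big\}.
\end{equation}
Suppose in addition that $T_sR\HH\subset R^{1/2}\HH$ for $s\ge0$, and
that a strictly positive $h\in C[0,\infty)$ satisfies
\begin{equation}\label{h}
\|R^{-1/2}T_sRw\|\le\sqrt{h(s)}\,\|R^{1/2}w\|,\qquad w\in\HH,\ s\ge0.
\end{equation}
Then, for $x-y\in R^{1/2}\HH$ and $f\in\BB_b^+(\HH)$,
\begin{equation}\label{Hh}
(P_tf(x))^\alpha\le\exp\bigg[
\frac{\alpha\|R^{-1/2}(x-y)\|^2}{2(\alpha-1)\int_0^th(s)^{-1}\dd s}
\bigg]P_tf^\alpha(y).
\end{equation}
\end{thm}

The proof in \cite{ORW} uses a Girsanov theorem for L\'evy processes,
a coupling built from a null control, and the theorem identifying
$\|\Gamma_tx\|^2$ with the minimal energy of such a control
\cite{Zab08}. The simplest earlier proof known to us, and the closest
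to ours, is that of \cite{OR}. There the transition law is written as
the convolution of a Gaussian part and a jump part, and the
Cameron-Martin theorem on $\HH$ is applied to the Gaussian part.
Explicit constants such as the one in \eqref{Hh} are still obtained
from the minimal energy theorem.

We keep from \cite{OR} the idea of using a convolution factor at a
fixed time, but we take a factor of dimension one. Its existence
follows from the inequality
\begin{equation}\label{O}
\ip{T_t(x-y)}{u}^2\le r^2\ip{R_tu}{u},\qquad u\in\HH,
\end{equation}
which says that $R_t$ remains a covariance when a certain rank-one
operator is subtracted from it. This removes both of the theorems on
which the proof in \cite{OR} rests.
\begin{enumerate}
\item[(i)] The Cameron-Martin theorem requires constructing, by a
limit, a linear functional defined almost everywhere on $\HH$, and
then proving that its exponential gives the density of the translated
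measure. We instead build a copy of $X_t^y$ from a given real normal
variable. The only densities that occur are on the real line.
\item[(ii)] For both constants in Theorem \ref{T1}, the inequality
\eqref{O} follows from the Cauchy-Schwarz inequality. No control has
to be produced. To obtain \eqref{Hh} we need not even show that
$T_t(x-y)\in R_t^{1/2}\HH$, nor extend the bound on $T_s$ in
\eqref{h} from $R\HH$ to $R^{1/2}\HH$.
\end{enumerate}

The ingredients are classical, and our contribution is their use for
this theorem. Realizing a nonnegative difference of covariances by
independent Gaussian noise is familiar from Anderson's inequality
\cite{And} and from the comparison of normal experiments \cite{HT}.
The passage from the line to $\HH$ is a form of data processing for
R\'enyi divergences, whose relation to Harnack inequalities is
explained in \cite{AC}. The final applications of the H\"older and
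Cauchy-Schwarz inequalities to a density are as in \cite{ORW}.
Condition \eqref{O} is the usual dual form of a range condition
\cite{Dou,Zab08}, and \eqref{q} below is the gradient estimate of
\cite{RW03} for linear functions.

The same argument gives a direct proof of the companion result,
Theorem 1.3 of \cite{ORW}.

\begin{thm}\label{T2}{\bf (\cite{ORW})}
Fix $t>0$ and consider the following properties.
\begin{enumerate}
\item[$(1)$] $T_t\HH\subset R_t^{1/2}\HH$.
\item[$(2)$] $\|\Gamma_t\|<\infty$, and for every $\alpha>1$,
$$(P_tf(x))^\alpha\le
\exp\bigg[\frac{\alpha\|\Gamma_t\|^2\|x-y\|^2}{2(\alpha-1)}\bigg]
P_tf^\alpha(y),\quad x,y\in\HH,\ f\in\BB_b^+(\HH).$$
\item[$(3)$] $\|\Gamma_t\|<\infty$, and the inequality in $(2)$ holds
for some $\alpha>1$.
\item[$(4)$] $\|\Gamma_t\|<\infty$, and for $1\le f\in\BB_b(\HH)$,
$$P_t\log f(x)\le\log P_tf(y)+\tfrac12\|\Gamma_t\|^2\|x-y\|^2,
\quad x,y\in\HH.$$
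\item[$(5)$] $P_tf$ is continuous for every $f\in\BB_b(\HH)$.
\end{enumerate}
Then $(1)$--$(4)$ are equivalent and imply the strong Feller property
$(5)$. When $M=0$, all five are equivalent.
\end{thm}

Section 2 contains the whole proof of Theorem \ref{T1}. Theorem
\ref{T2} is deduced in Section 3.

\section{Proof of Theorem \ref{T1}}

We first derive the two inequalities from \eqref{O}, and then check
\eqref{O} for two values of $r$.

\begin{prp}\label{P1}
Let $t>0$, $x,y\in\HH$ and $r\in[0,\infty)$ satisfy \eqref{O}. Then
\eqref{H} and \eqref{V} hold with $r$ in place of
$\|\Gamma_t(x-y)\|$.
\end{prp}

\begin{proof}
Let $v:=T_t(x-y)/r$ if $r>0$, and $v:=0$ if $r=0$. By \eqref{O}, in
both cases $T_t(x-y)=rv$ and the symmetric trace class operator
$$Q:=R_t-\ip{v}{\cdot\,}v$$
is nonnegative. So $Q$ is the covariance of a centered Gaussian vector
$G$ in $\HH$. (Take $G=\sum_k\sqrt{\lambda_k}\,\xi_ke_k$, where
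$(e_k)$ is an orthonormal basis with $Qe_k=\lambda_ke_k$ and the
$\xi_k$ are independent standard normal variables.) Let $J$ have the
law of $X_t^0$ for the triplet $(a,0,M)$, and let $\xi$ be a real
standard normal variable. Choose $G,J,\xi$ independent and put
$Y:=T_ty+G+J$. Since $G+\xi v$ is centered Gaussian with covariance
$R_t$, and characteristic functions determine laws on $\HH$,
\eqref{CF} gives
$$X_t^y\overset{\rm law}{=}Y+\xi v,\qquad
X_t^x\overset{\rm law}{=}Y+(\xi+r)v.$$
Set $F:=f(Y+\xi v)$, which has the law of $f(X_t^y)$, and
$\rho:=\e^{r\xi-r^2/2}$. As $\xi$ is independent of $Y$ and
$\e^{-(s-r)^2/2}=\e^{rs-r^2/2}\e^{-s^2/2}$, integrating first in
$\xi$ yields
\begin{equation}\label{rho}
P_tf(x)=\E[\rho F],\qquad
\E\rho^p=\e^{p(p-1)r^2/2}\quad(p\in\mathbb R).
\end{equation}
For $f\ge0$, H\"older's inequality now gives
$$(P_tf(x))^\alpha\le\big(\E\rho^{\alpha/(\alpha-1)}\big)^{\alpha-1}
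\E F^\alpha
=\exp\bigg[\frac{\alpha r^2}{2(\alpha-1)}\bigg]P_tf^\alpha(y).$$
For any $f\in\BB_b(\HH)$, the Cauchy-Schwarz inequality gives
\begin{align*}
|P_tf(x)-P_tf(y)|^2&=\big|\E[(\rho-1)(F-\E F)]\big|^2\\
&\le(\e^{r^2}-1)\big\{P_tf^2(y)-(P_tf(y))^2\big\}.
\end{align*}
Since \eqref{O} is symmetric in $x$ and $y$, the same bound holds
with the variance at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For \eqref{H} and \eqref{V} we may assume that
$r:=\|\Gamma_t(x-y)\|$ is finite. Then
$$\ip{T_t(x-y)}{u}^2=\ip{\Gamma_t(x-y)}{R_t^{1/2}u}^2
\le r^2\ip{R_tu}{u},$$
so Proposition \ref{P1} applies.

For \eqref{Hh}, fix $u\in\HH$ and put $w:=T_t^*u$ and
$q(s):=\|R^{1/2}T_s^*u\|$. For $0\le s\le t$ we have
$w=T_s^*T_{t-s}^*u$, so by \eqref{h},
\begin{equation}\label{q}
q(t)^2=\ip{Rw}{w}=\ip{R^{-1/2}T_sRw}{R^{1/2}T_{t-s}^*u}
\le\sqrt{h(s)}\,q(t)\,q(t-s).
\end{equation}
Hence $q(t)^2h(s)^{-1}\le q(t-s)^2$. The integral of the right side
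over $s\in[0,t]$ is $\ip{R_tu}{u}$. Therefore
\begin{align*}
\ip{T_t(x-y)}{u}^2&=\ip{R^{-1/2}(x-y)}{R^{1/2}w}^2\\
&\le\|R^{-1/2}(x-y)\|^2q(t)^2
\le\frac{\|R^{-1/2}(x-y)\|^2}{\int_0^th(s)^{-1}\dd s}\,\ip{R_tu}{u}.
\end{align*}
This is \eqref{O} with $r^2$ equal to the last fraction, and
Proposition \ref{P1} gives \eqref{Hh}.
\end{proof}

\section{Application to the log-Harnack inequality and the strong
Feller property}

For the implication from $(5)$ to $(1)$ we use that
$\|\Gamma_t(x-y)\|$ is the least constant in \eqref{O}. This is a
special case of Douglas' lemma \cite{Dou}, and we include the proof.

\begin{prp}\label{P2}
If $r\in[0,\infty)$ and $\ip{T_tx}{u}^2\le r^2\ip{R_tu}{u}$ for all
$u\in\HH$, then $\|\Gamma_tx\|\le r$.
\end{prp}

\begin{proof}
The map $R_t^{1/2}u\mapsto\ip{T_tx}{u}$ is a well defined linear
functional on $R_t^{1/2}\HH$ of norm at most $r$. By the Riesz theorem
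there is $z$ with $\|z\|\le r$ and $\ip{z}{R_t^{1/2}u}=\ip{T_tx}{u}$
for all $u$. Thus $R_t^{1/2}z=T_tx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The graph of $\Gamma_t$ is the closed set
$$\{(x,z):\ R_t^{1/2}z=T_tx,\ z\perp\operatorname{Ker}R_t^{1/2}\}.$$
So $(1)$ is equivalent to $\|\Gamma_t\|<\infty$ by the closed graph
theorem, and each of $(2)$--$(4)$ implies $(1)$.

Assume $(1)$. Then $(2)$ and $(3)$ follow from \eqref{H}, and $(5)$
follows from \eqref{V}. For $(4)$, take $\rho$ and $F$ from the proof
of Proposition \ref{P1}, with $r=\|\Gamma_t(x-y)\|$. We have
$\E[\rho\log\rho]=\E[r(\xi+r)-r^2/2]=r^2/2$. Apply \eqref{rho} to
$\log f$, and then Jensen's inequality for the probability measure
with density $\rho$:
$$P_t\log f(x)=\E\Big[\rho\log\frac F\rho\Big]+\E[\rho\log\rho]
\le\log\E F+\frac{r^2}2.$$
Since $\E F=P_tf(y)$ and $r\le\|\Gamma_t\|\,\|x-y\|$, this proves
$(4)$.

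Finally, let $M=0$ and suppose that $T_tx\notin R_t^{1/2}\HH$ for some
$x$. We use a standard argument for the singularity of Gaussian
translates (cf.\ \cite{Bog}). By Proposition \ref{P2} there are
$u_n\in\HH$, $n\ge1$, with $\ip{T_tx}{u_n}=1$ and
$\ip{R_tu_n}{u_n}\le2^{-n}$. By \eqref{CF}, $X_t^0$ is Gaussian with
mean $m:=\int_0^tT_sa\,\dd s$ and covariance $R_t$. Hence
$\E\sum_n\ip{X_t^0-m}{u_n}^2\le1$, and for every
$\varepsilon\in\mathbb R$,
$$\ip{X_t^{\varepsilon x}-m}{u_n}
=\varepsilon+\ip{X_t^0-m}{u_n}\longrightarrow\varepsilon
\quad\text{almost surely}.$$
The Borel set $B:=\{z:\ip{z-m}{u_n}\to0\}$ therefore satisfies
$P_t1_B(0)=1$ and $P_t1_B(\varepsilon x)=0$ for all
$\varepsilon\ne0$. So $(5)$ fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.M. Altschuler, S. Chewi, \emph{Shifted composition I:
Harnack and reverse transport inequalities,} arXiv:2311.14520.

\bibitem{And} T.W. Anderson, \emph{The integral of a symmetric
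unimodal function over a symmetric convex set and some probability
inequalities,} Proc. Amer. Math. Soc. 6(1955), 170--176.

\bibitem{ATW06} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack
inequality and heat kernel estimates on manifolds with curvature
unbounded below,} Bull. Sci. Math. 130(2006), 223--233.

\bibitem{Bog} V.I. Bogachev, \emph{Gaussian Measures,} American
Mathematical Society, Providence, 1998.

\bibitem{DZ92} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in
Infinite Dimensions,} Cambridge University Press, Cambridge, 1992.

\bibitem{Dou} R.G. Douglas, \emph{On majorization, factorization, and
range inclusion of operators on Hilbert space,} Proc. Amer. Math.
Soc. 17(1966), 413--415.

\bibitem{FR00} M. Fuhrman, M. R\"ockner, \emph{Generalized Mehler
semigroups: the non-Gaussian case,} Potential Anal. 12(2000), 1--47.

\bibitem{HT} O.H. Hansen, E.N. Torgersen, \emph{Comparison of linear
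normal experiments,} Ann. Statist. 2(1974), 367--373.

\bibitem{OR} S.-X. Ouyang, M. R\"ockner, \emph{Time inhomogeneous
generalized Mehler semigroups and skew convolution equations,} Forum
Math. 28(2016), 339--376; see also arXiv:1009.5314.

\bibitem{ORW} S.-X. Ouyang, M. R\"ockner, F.-Y. Wang, \emph{Harnack
inequalities and applications for Ornstein-Uhlenbeck semigroups with
jump,} Potential Anal. 36(2012), 301--315; arXiv:0908.2889.

\bibitem{RW03} M. R\"ockner, F.-Y. Wang, \emph{Harnack and functional
inequalities for generalized Mehler semigroups,} J. Funct. Anal.
203(2003), 237--261.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on
noncompact Riemannian manifolds,} Probab. Theory Related Fields
109(1997), 417--424.

\bibitem{Zab08} J. Zabczyk, \emph{Mathematical Control Theory: An
Introduction,} Birkh\"auser, Boston, 2008.

\end{thebibliography}
\end{document}
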